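# Positive First-order Logic on Words and Graphs: Short Proofs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The logic FO⁺ is first-order logic on finite words without negation. Kuperberg proved that some monotone FO-definable language is not FO⁺-definable, that Lyndon's theorem also fails on finite graphs, and that FO⁺-definability of regular languages is undecidable. We give short proofs of all three results. Our counter-example is $(A1A)^*+A^*111A^*$ on the alphabet $A=\{0<1\}$. Our undecidability proof starts from the halting problem instead of the mortality problem, and replaces the analysis of Spoiler's strategies by a telescoping sum.

## 1. Introduction

By a theorem of Lyndon [Lyn59], a first-order (FO) sentence that remains true whenever a predicate is enlarged can be rewritten without negating that predicate. This becomes false when only finite structures are allowed, as shown by Ajtai and Gurevich [AG87] and again by Stolboushkin [Sto95].

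The simplest earlier proof that we know is due to Kuperberg [Kup21, Kup23], who found the phenomenon already on finite words. Writing FO⁺ for the negation-free fragment of FO, his results are the following.

- Some language on a powerset alphabet is monotone and FO-definable, but not FO⁺-definable.
- Lyndon's theorem fails on finite graphs, directed or not.
- No algorithm decides whether a regular language on a powerset alphabet is FO⁺-definable.

We reprove these three statements in full. Beyond elementary facts on automata and formulas, we assume only that the halting problem is undecidable.

### Contributions

Our counter-example (Section 4) has two letters, where that of [Kup23] has eight. Its FO definition says that the factors $00$ and $010$ alternate, so neither aperiodicity nor an analysis of anchors is needed. Undefinability in FO⁺ comes from a shift lemma, proved by a direct induction on formulas and used again for undecidability.

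For graphs (Section 5), a single encoding without distinguished vertices covers the directed and undirected cases.

The largest saving concerns undecidability (Section 6). The proof in [Kup23] relies on Hooper's theorem on the mortality of Turing machines [Hoo66]. It designs an alphabet in which only consecutive configurations can be superposed. It then builds a strategy for Spoiler through local factors, anchors, ambiguous factors and an auxiliary game on integers. We instead write down a positive formula, using one observation: the height of a superposed configuration is ambiguous, but the *difference* between neighbouring heights is not. Hooper's theorem is replaced by a short reduction from the halting problem.

### Related works

**Positive logic on words.** The overall plan is Kuperberg's. We take from [Kup23] the ideas of superposing a word of period three with its shift, of accepting every structure that carries too many predicates, of superposing consecutive configurations, and of measuring a configuration by its height. Lemma 3.1 is his observation on trivially ordered alphabets. Lemma 3.2 isolates the halving strategy that he plays in the positive Ehrenfeucht–Fraïssé game of [Sto95].

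Iosti, Kuperberg and Moreau [IKM25] refined the example of [Kup23] to a single predicate. The existence of a two-letter counter-example is therefore due to them.

**Machines and counters.** Repeating the $k$-th configuration of a machine periodically along the $k$-th line of a picture goes back to the domino construction of Kahr, Moore and Wang [KMW62]. We use a deterministic variant. The FO-definability of bounded counters (Lemma 6.3) is classical, since they are counter-free automata [Sch65, MP71]. We include a direct proof.

### Notations and prerequisites

We write $[i,j]$ for $\{i,\dots,j\}$. The letters of a word $u$ are $u[0],\dots,u[|u|-1]$. The *rank* of a formula is its depth of quantifier nesting. We use freely that FO-definable languages are closed under Boolean operations and concatenation.

## 2. Monotonicity on words

A *powerset alphabet* is a set $A=\mathcal P(P)$, where $P$ is a finite set of predicates. For $u,v\in A^*$ of equal length, $u\le v$ means that $u[i]\subseteq v[i]$ for all $i$, and $u\cup v$ is their letterwise union.

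The *monotone closure* of a language $L$ is $L^\uparrow=\{v\mid u\le v\text{ for some }u\in L\}$. We call $L$ *monotone* if $L=L^\uparrow$. An automaton for $L$ gives one for $L^\uparrow$, by letting each transition also read all larger letters.

Arbitrary ordered alphabets are also considered in [Kup23]. Powerset alphabets are a special case, so our counter-example and undecidability proof cover that setting too.

## 3. Positive first-order logic

### 3.1. Syntax and semantics

The formulas of FO⁺, also called *positive*, are
$$\varphi,\psi ::= p(x)\mid x\le y\mid x<y\mid \varphi\vee\psi\mid\varphi\wedge\psi\mid\exists x.\varphi\mid\forall x.\varphi \qquad (p\in P).$$
The atom $p(x)$ holds when $p$ belongs to the letter at position $x$. Adding negation gives FO.

Negations can be pushed to the atoms, and $x\le y$ is the negation of $y<x$. So every FO condition on the order alone, such as "$y=x+1$" or "$x$ is not the first position", is positive.

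We also use FO in the usual way on unordered finite alphabets $\Sigma$, where each position has exactly one label. Such labels can be negated at no cost.

**Lemma 3.1.** *Let $X\subseteq\Sigma^*$ be FO-definable, and let $\pi_a(x)$, for $a\in\Sigma$, be positive formulas. Let $I$ be an interval delimited by variables or by the ends of the word. On words where no position satisfies two of the $\pi_a$, a positive formula can say: "each position of $I$ satisfies some $\pi_a$, and these labels $a$ spell a word of $X$".*

*Proof.* Take a sentence for $X$, push its negations to the atoms, and restrict its quantifiers to $I$. Replace $a(x)$ by $\pi_a(x)$, and $\neg a(x)$ by $\bigvee_{b\ne a}\pi_b(x)$. Add the conjunct $\forall x\in I.\bigvee_a\pi_a(x)$. ∎

### 3.2. The shift lemma

All our undefinability arguments superpose a long word with a shifted copy of itself.

**Lemma 3.2.** *Let $m\geq1$ and $n\ge0$. Suppose that $|u|=|v|+m$, that $|v|\ge 2^nm$, and that $v[j]=u[j]\cup u[j+m]$ for all $j<|v|$. Then every positive sentence of rank at most $n$ that is true in $u$ is true in $v$.*

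*Proof.* Let $g_k=(2^k-1)m$, so that $g_{k+1}=2g_k+m$. Call two valuations $\alpha$ in $u$ and $\beta$ in $v$ *$k$-aligned* if there are $0\le p\le q\le|v|$ with $q-p\ge g_k$ such that each of their variables $x$ satisfies
$$\alpha(x)=\beta(x)<p\qquad\text{or}\qquad\alpha(x)-m=\beta(x)\ge q .$$

Two $(k+1)$-aligned valuations extend to $k$-aligned ones if a new variable is sent to either of the following pairs of positions:

- $(j,j)$ with $j<q-g_k$, in which case we replace $p$ by $q-g_k$;
- $(j+m,j)$ with $j\ge p+g_k$, in which case we replace $q$ by $p+g_k$.

Since $q-g_k\ge p+g_k+m$, every position of $u$ is the first component of such a pair, and every position of $v$ is the second component of one.

We show by induction on a positive formula $\varphi$ that $u,\alpha\models\varphi$ implies $v,\beta\models\varphi$, whenever $\varphi$ has rank at most $k$ and $\alpha,\beta$ are $k$-aligned. For atoms, note that $\alpha$ and $\beta$ order the variables in the same way, and that $u[\alpha(x)]\subseteq v[\beta(x)]$. The cases of $\vee$ and $\wedge$ are immediate. For $\exists$, extend the valuations by a pair containing the witness in $u$. For $\forall$, extend them by a pair containing the given position of $v$.

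The empty valuations are $n$-aligned, with $p=0$ and $q=|v|$, and the lemma follows. ∎

## 4. A counter-example language

**Theorem 4.1.** *Some monotone FO-definable language on a powerset alphabet has no FO⁺ definition.*

### 4.1. The language $K$

Take a single predicate $a$, and write $0=\emptyset$, $1=\{a\}$ and $A=\{0,1\}$. Let
$$K=(A1A)^*+A^*111A^*.$$
This language is clearly monotone, so the next two lemmas prove Theorem 4.1.

### 4.2. FO-definability of $K$

**Lemma 4.2.** *The language $K$ is FO-definable.*

*Proof.* Containing $111$ is an FO property, so consider a word $w$ without this factor. Number the positions of $0w0$ from $0$. Then $w\in K$ if and only if all zeros of $0w0$ lie at positions of residue $0$ or $1$ modulo $3$, and the last one has residue $1$.

Two successive zeros delimit a factor $00$, $010$ or $0110$. If the residues are to stay in $\{0,1\}$, then:

- a factor $00$ can only lead from residue $0$ to residue $1$;
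- a factor $010$ can only lead from residue $1$ to residue $0$;
- a factor $0110$ is always allowed, and keeps the residue.

Hence $w\in K$ if and only if *the occurrences of $00$ and $010$ in $0w0$ alternate, beginning and ending with $00$*. This is an FO property of $0w0$. It is therefore one of $w$, as the two added letters are fixed. ∎

### 4.3. Undefinability of $K$ in FO⁺

**Lemma 4.3.** *No positive sentence agrees with $K$ on all words of length at least $2$.*

*Proof.* Consider a positive sentence of rank $n$. Let $N=2^n$ and
$$u=(010)^N\in K,\qquad v=(110)^{N-1}11\notin K .$$
We have $v[j]=u[j]\cup u[j+1]$ for all $j$. By Lemma 3.2 with $m=1$, the sentence accepts $v$ if it accepts $u$. ∎

## 5. Lyndon's Theorem

### 5.1. General structures

Conjoin a sentence for $K$ with the axioms of linear orders. On finite structures of signature $(\le,a)$, the result is monotone in $a$. By Lemma 4.3, it has no equivalent that is positive in $a$. So Lyndon's theorem fails on finite structures.

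The version for surjective homomorphisms follows as in [Kup23]. Treat $\le$, $<$ and $a$ as independent symbols. Consider the words of $K$ together with all finite models of $\chi=\exists x,y.\,(x\le y\wedge y<x)$. Homomorphisms preserve $\chi$. A homomorphism from a word onto a structure that fails $\chi$ must reflect both $\le$ and $<$, so it is bijective and can only enlarge $a$. This FO-definable class is thus closed under surjective homomorphisms, and by Lemma 4.3 it has no positive definition.

### 5.2. Finite graphs

A formula on graphs is *positive* if it is built without negation from the atoms $E(x,y)$, $x=y$ and $x\ne y$. Such a formula stays true when edges are added.

**Theorem 5.1.** *Some FO-definable class of finite graphs is closed under adding edges but has no positive definition. This holds for both undirected and directed graphs.*

*Proof.* We start with undirected graphs without loops.

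**Encoding words.** For $w\in\{0,1\}^*$ with $|w|\geq2$, the graph $G(w)$ has the positions of $w$ as its *main* vertices. We add the following *auxiliary* vertices and edges.

- For each pair of positions $x<y$: two vertices $p,q$, the triangle $xpq$, and the edge $qy$.
- For each position $x$: three vertices $r_1,r_2,r_3$ adjacent to $x$, the edges $r_1r_2$ and $r_2r_3$, and the edge $r_1r_3$ if $w[x]=1$.

Consider these positive formulas:

- $\mathrm{Main}(x)$: $x$ has at least four neighbours.
- $\mathrm{Aux}(x)$: some neighbour of $x$ satisfies $\mathrm{Main}$.
- $x\prec y$: we have $x\ne y$, and there is a triangle $xpq$ with $q$ adjacent to $y$.
- $\mathrm{One}(x)$: $x$ belongs to a clique of size four.

In $G(w)$, main vertices have degree at least four and are pairwise non-adjacent. Auxiliary vertices have degree at most three and have a main neighbour. So $\mathrm{Main}$ and $\mathrm{Aux}$ define the two kinds of vertices.

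Two main vertices have a single common neighbour $q$, whose only triangle contains the smaller of them and not the larger. So $\prec$ is the order of positions on main vertices. Finally, the only possible triangle among the neighbours of a main vertex $x$ is $r_1r_2r_3$, so $\mathrm{One}(x)$ means $w[x]=1$.

**The class.** Call a graph *overfull* if some vertex satisfies both $\mathrm{Main}$ and $\mathrm{Aux}$, or if $\prec$ has a cycle of length two or three within $\mathrm{Main}$. Call it *covered* if every vertex satisfies $\mathrm{Main}$ or $\mathrm{Aux}$, and any two distinct vertices of $\mathrm{Main}$ are $\prec$-comparable. Both properties are preserved by adding edges.

In a covered graph that is not overfull, $\prec$ linearly orders $\mathrm{Main}$, so $\mathrm{One}$ spells a binary word. Let $\mathcal C$ consist of the overfull graphs, together with the other covered graphs whose word is in $K$. This class is FO-definable by Lemma 4.2, and $G(w)\in\mathcal C$ if and only if $w\in K$.

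Let $G'$ be obtained from $G\in\mathcal C$ by adding edges. If $G'$ is overfull, it is in $\mathcal C$. Otherwise both graphs are covered and neither is overfull. The sets $\mathrm{Main}$ and $\mathrm{Aux}$ can only grow, and they partition both graphs, so they are unchanged. The order $\prec$ on $\mathrm{Main}$ can only grow, and it is linear in both graphs, so it is unchanged. Since $\mathrm{One}$ can only grow and $K$ is monotone, $G'\in\mathcal C$.

**No positive definition.** Name each vertex of $G(w)$ by one of the six tags main, $r_1$, $r_2$, $r_3$, $p$, $q$ and a pair of positions $(x,y)$. We take $x=y$ for the first four tags and $x<y$ for the last two. For fixed tags, equality, inequality and adjacency of two vertices are FO⁺ conditions on their positions. A quantifier over vertices becomes a disjunction or conjunction over tags, followed by two quantifiers over positions, restricted by $x=y$ or $x<y$.

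A positive definition of $\mathcal C$ would thus give an FO⁺ sentence expressing $G(w)\in\mathcal C$. This contradicts Lemma 4.3.

**Directed graphs.** Take the directed graphs that belong to $\mathcal C$ once loops and orientations are forgotten. This class is FO-definable and closed under adding edges. A positive definition of it would define $\mathcal C$ on symmetric loopless graphs. ∎

## 6. Undecidability of FO⁺-definability

**Theorem 6.1.** *No algorithm decides, given a finite automaton on a powerset alphabet, whether its language is FO⁺-definable.*

### 6.1. Proof sketch

From a Turing machine $M$ we build a local rule acting on words called *rows*. The *height* of a row is the number of steps it survives. Heights will be bounded exactly when $M$ halts.

The language $L_M$ asks for a sequence of rows written on three tracks in cyclic order. Words in which two rows share a block without being consecutive are accepted outright.

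If heights are unbounded, we superpose a long run with its shift and apply Lemma 3.2. If they are bounded, we use them to lift the track number, a residue modulo $3$, to a bounded integer. The increments of this integer are uniquely determined, so Lemma 3.1 lets a positive formula add them up.

### 6.2. Rows and their heights

Let $M$ be a deterministic machine with a one-way infinite tape, which it never tries to leave. It starts in a non-halting state on the leftmost square of the blank tape. Whether such a machine halts is undecidable. By convention, a halting configuration repeats forever.

A letter of the finite alphabet $\Gamma$ describes one square. It records the tape symbol, the state if the head is there, and a *mark* if the square is the leftmost one. A letter is *final* if it carries a halting state. We write $\square$ for the unmarked blank without the head.

Let $\gamma_k\in\Gamma^{2^k}$ describe the first $2^k$ squares after $k$ steps. All further squares are then $\square$, and $\gamma_0$ is a single letter.

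Let $g:\Gamma^3\to\Gamma$ give the next content of a square from its own content and that of its two neighbours. We let $g$ ignore the left neighbour of a marked letter, and read a marked right neighbour as $\square$. Then:
$$\text{sliding } g \text{ along } (\gamma_k\square^{2^k})^\omega \text{ produces a sequence ending in } \gamma_{k+1}^\omega. \tag{1}$$

A *cell* consists of a buffer in $\Gamma^3$, a *switch* bit and a *fuel* bit. Its *output* is the value of $g$ on its buffer. Let $Q$ be the finite set of cells. A *row* is a word $c\in Q^+$. The row $F(c)$ is obtained by letting all cells do the following simultaneously.

1. Read the output $z$ of the left neighbour. The first cell reads $z=\gamma_0$.
2. Flip the switch if $z$ is marked.
3. Drop the oldest letter of the buffer. Append $z$ if the switch is now $1$, and $\square$ otherwise.
4. Copy the fuel bit of the left neighbour. The first cell takes $0$.

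A row is *stopped* if some cell has a final output, or if all fuel bits are $0$. We write $c\to d$ if $c$ is not stopped and $d=F(c)$. The *height* $h(c)$ is the least $k$ such that $F^k(c)$ is stopped. The fuel ensures that $h(c)\le|c|$, and $c\to d$ implies $h(c)=h(d)+1$.

Position $x$ of $F^k(c)$ is determined by the factor of $c$ from position $\max(0,x-k)$ to $x$. Hence each set $\{c\mid h(c)=k\}$ is FO-definable. So is the relation $\to$, viewed as a language on $Q\times Q$, and an automaton for it can be computed from $M$.

**Lemma 6.2.** *The function $h$ is bounded if and only if $M$ halts.*

*Proof.* Iterate $F$ forever from any row, without regard to stopping. Suppose that the sequence read by a cell ends in $\gamma_k^\omega$. Only the first letter of $\gamma_k$ is marked, so the cell alternately keeps and blanks the copies of $\gamma_k$. The sequence entering its buffer thus ends in $(\gamma_k\square^{2^k})^\omega$. By (1), its sequence of outputs ends in $\gamma_{k+1}^\omega$.

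By induction, the outputs of the $k$-th cell end in $\gamma_k^\omega$, for every $k\geq 1$ up to the length of the row. These outputs depend only on the first $k$ cells of the starting row, and not on their fuel.

Suppose that $M$ halts after $T$ steps. Then the $T$-th cell eventually has a final output. There are finitely many choices for the first $T$ cells, so this happens within a uniform time bound. Rows shorter than $T$ have height less than $T$. Hence $h$ is bounded.

Suppose that $M$ does not halt, so that no $\gamma_k$ contains a final letter. Start from any row of length $\ell$, and iterate $F$ until no final output can occur any more. Then set all fuel bits to $1$. The resulting row has height $\ell$, so $h$ is unbounded. ∎

### 6.3. The language $L_M$

We use the predicates $P=\{\#\}\cup(Q\times\mathbb Z/3\mathbb Z)$, and write $\#$ also for the letter $\{\#\}$. The predicates $(q,t)$, for $q\in Q$, form *track* $t$.

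For a row $c$ and an integer $t$, let $c^{(t)}$ be the word whose letter at position $j$ is $\{(c[j],\,t\bmod 3)\}$. Let $R_t=\{c^{(t)}\mid c\in Q^+\}$ and
$$L_{\mathit{base}}=(\#R_1\#R_2\#R_3)^+\#.$$

A word is *overfull* if it satisfies one of the following conditions.

- **(O1)** Some letter contains two predicates of the same track, or contains $\#$ and another predicate.
- **(O2)** Some factor is $\ge\#\,(d^{(t)}\cup c^{(t+1)})\,\#$, for a track $t$ and rows $c,d$ of equal length with $c\not\to d$.

Let $L_M$ be the union of $L_{\mathit{base}}^\uparrow$ and the set of overfull words. It is regular, and an automaton for it can be computed from $M$. To prove Theorem 6.1, we show that $L_M$ is FO⁺-definable if and only if $M$ halts.

### 6.4. $M$ does not halt $\Rightarrow$ $L_M$ is not FO⁺-definable

Given $n$, let $N>2^n$ be a multiple of $3$. By Lemma 6.2, there are rows $c_N\to\dots\to c_2\to c_1$. Put
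$$u=\#\,c_1^{(1)}\,\#\,c_2^{(2)}\,\#\cdots\#\,c_N^{(N)}\,\#,$$
$$v=\#\,(c_1^{(1)}\cup c_2^{(2)})\,\#\cdots\#\,(c_{N-1}^{(N-1)}\cup c_N^{(N)})\,\#.$$

Then $u\in L_M$. The word $v$ is not overfull, because $c_{i+1}\to c_i$ for each $i<N$. It is not in $L_{\mathit{base}}^\uparrow$, because its separators delimit $N-1$ blocks and $3\nmid N-1$. So $v\notin L_M$.

Lemma 3.2 applies to $u$ and $v$ with $m=|c_1|+1$. Hence no positive sentence of rank $n$ defines $L_M$.

### 6.5. $M$ halts $\Rightarrow$ $L_M$ is FO⁺-definable

**Bounded counters.** Let $D$ be a finite set of integers. Let $B_r$ be the set of words of $D^*$ in which every factor has its sum in $[-r,r]$. Let $B_{r,e}$ be the set of words of $B_r$ with total sum $e$, which is empty if $|e|>r$.

**Lemma 6.3.** *All the languages $B_r$ and $B_{r,e}$ are FO-definable.*

*Proof.* We use induction on $r$. The words of $B_0$ are those with no non-zero letter, which settles $r=0$.

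In a word outside $B_{r+1}$, take a shortest factor whose sum $s$ satisfies $|s|>r+1$, say $s>r+1$. The sum $p$ of any proper non-empty prefix of this factor satisfies $p\le r+1$ and $s-p\le r+1$, so $p\in[1,r+1]$. The factor is therefore a single letter, or has the form $dyd'$ with $d,d'\in D$ and $y\in B_r$. So $B_{r+1}$ is defined by forbidding the letters $d$ with $|d|>r+1$, and the factors in $dB_{r,e}d'$ with $|d+e+d'|>r+1$.

It remains to determine the sum $s$ of a word of $B_{r+1}\setminus B_r$. Its prefix sums have some minimum $\mu$, and maximum $\mu+r+1$. Its shortest prefix outside $B_r$ belongs to some $(B_{r,e}d)\setminus B_r$. The sum $e+d$ of this prefix is $\mu$ if $d<0$, and $\mu+r+1$ if $d>0$. So FO can determine $\mu$. Symmetrically, FO can determine the largest suffix sum, which is $s-\mu$. Hence it can determine $s$. ∎

**Adding up slopes.** Call a set of integers *narrow* if any two of its elements differ by at most $1$. The next lemma is the heart of the proof.

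**Lemma 6.4.** *For each $n\geq1$ there is a positive sentence $\theta$ on the predicates $0,\dots,n$ with the following property. A non-empty word $S_1\cdots S_N$ of narrow subsets of $[0,n]$ satisfies $\theta$ if and only if*
$$3\mid N,\quad\text{and each } S_i \text{ contains an integer congruent to } i \text{ modulo } 3. \tag{2}$$

*Proof.* Put $S_0=\{0\}$. A *slope* at position $i$ is a difference $k-k'\equiv1\pmod 3$ with $k\in S_i$ and $k'\in S_{i-1}$. By narrowness, all differences between an element of $S_i$ and one of $S_{i-1}$ lie among three consecutive integers. So **each position has at most one slope**.

The property "$d$ is a slope at $x$" is positive, being a finite disjunction over $k$ and $k'$. Apply Lemmas 3.1 and 6.3 with $D=[-n,n]$. We obtain positive formulas $\sigma_k(x)$ saying that all positions up to and including $x$ have a slope, and that these slopes spell a word of $B_{n,k}$. Let
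$$\theta\;=\;\Big(\forall x.\bigvee_{k\in[0,n]}\big(\sigma_k(x)\wedge k(x)\big)\Big)\;\wedge\;\exists x.\Big(x\text{ is last}\;\wedge\bigvee_{k\in[0,n],\ 3\mid k}\sigma_k(x)\Big).$$

Suppose that $\theta$ holds. The sum of the first $i$ slopes then belongs to $S_i$. It is congruent to $i$, since each slope is congruent to $1$. For $i=N$ it is a multiple of $3$. This gives (2).

Conversely, suppose that (2) holds. Choose $k_i\in S_i$ with $k_i\equiv i$, and let $k_0=0$. The slope at $i$ is $k_i-k_{i-1}$. Sums of consecutive slopes telescope, so the first $i$ slopes spell a word of $B_{n,k_i}$. Hence $\theta$ holds. ∎

**A positive sentence for $L_M$.** Assume that $M$ halts. By Lemma 6.2, we can fix $n$ such that $h(c)+2\le n$ for all rows $c$.

Condition (O1) is expressed by a positive sentence $\varphi_1$. On words that fail (O1), the predicates of each track are mutually exclusive. So Lemma 3.1 expresses positively any FO property of the rows written on given tracks between two positions. In particular, a positive sentence $\varphi_2$ expresses (O2) on these words.

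It now suffices to find a positive sentence $\varphi_3$ that agrees with $L_{\mathit{base}}^\uparrow$ on words that are not overfull. The sentence $\varphi_1\vee\varphi_2\vee\varphi_3$ will then define $L_M$.

Let $w$ be a word that is not overfull. The sentence $\varphi_3$ first requires that $w$ has no empty letter, has length at least $2$, and begins and ends with $\#$. These conditions are positive, and necessary for $w\in L_{\mathit{base}}^\uparrow$. Under them we can write $w=\#w_1\#\cdots\#w_N\#$, where $N\geq1$ and the blocks $w_i$ contain no $\#$. Define
$$S_i=\{k\mid c^{(k)}\le w_i\text{ for some row }c\text{ with }h(c)\le k\le h(c)+2\}\subseteq[0,n].$$
An interval $[h(c),h(c)+2]$ contains exactly one integer of each residue modulo $3$. So $w_i\in R_i^\uparrow$ if and only if $S_i$ contains an integer congruent to $i$. Therefore $w\in L_{\mathit{base}}^\uparrow$ if and only if $S_1\cdots S_N$ satisfies (2).

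Each $S_i$ is narrow. To see this, let $k,k'\in S_i$ be witnessed by rows $d,c$ respectively.

- If $k'\equiv k$, then $c=d$ because (O1) fails. Hence $k'=k$.
- Otherwise we may assume $k'\equiv k+1$, by symmetry. Then $c\to d$ because (O2) fails, so $h(c)=h(d)+1$. The congruent integers $k'$ and $k+1$ both lie in $[h(c),h(c)+2]$, so they are equal.

By Lemma 6.4, it remains to evaluate $\theta$ on $S_1\cdots S_N$ by a positive formula on $w$. Represent the index $i$ by the $\#$ that follows $w_i$. The representatives are the positions carrying $\#$, other than the first. The remaining positions are the first one and those carrying a track predicate. Both sets have positive definitions, so both kinds of quantifiers can be restricted to representatives without negation.

Finally, $k\in S_i$ says that there is an earlier $\#$ such that, between it and the representative of $i$, track $k\bmod 3$ spells a row of height $k-2$, $k-1$ or $k$. This is positive by Lemma 3.1. Substituting these formulas for the atoms $k(x)$ of $\theta$ completes $\varphi_3$, and with it the proof of Theorem 6.1. ∎

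## Conclusion

The results of [Kup23] rest on two elementary facts. A positive sentence that accepts a long word also accepts its superposition with a shifted copy. On the other hand, positive formulas have the full power of FO on labels that are positively definable and mutually exclusive. The first fact gives the counter-examples on words and graphs. The second, applied to slopes, gives a positive definition whenever heights are bounded, and deciding between the two situations is as hard as the halting problem.
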